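\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{dangerousbend}{Dangerous Bend}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Beil}{\mathrm{Beil}}
\newcommand{\Yek}{\mathrm{Yek}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Tcat}[1]{#1\text{-}\mathsf{Tate}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\Colim}{\mathbf{colim}}
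\DeclareMathOperator*{\Lim}{\mathbf{lim}}

\begin{document}
\title[Beilinson--Tate operators]{Beilinson--Tate operators via restriction of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A local component of the higher ad\`eles carries three algebras of operators:
Beilinson's, Yekutieli's, and the endomorphisms of an $n$-Tate object.
Braunling, Groechenig and Wolfson proved that they coincide, confirming a
conjecture of Yekutieli. We give a short proof. Any choice of functions
vanishing along the flag makes the ad\`eles a finite-dimensional vector space
over a multiple Laurent series field, and all three algebras can be read off
from this vector space.
\end{abstract}
\maketitle

Let $X$ be a reduced scheme of finite type and pure dimension $n$ over a
perfect field $k$, and let
\[
\triangle=(\eta_0>\cdots>\eta_n),\qquad
\operatorname{codim}_X\overline{\{\eta_i\}}=i,
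\]
be a saturated flag. Completing $\OO_X$ along $\triangle$ produces a finite
product $\OO_{X\triangle}=\prod K$ of topological $n$-local fields. The
operator algebra behind Tate's residue on curves \cite{Tate} has been carried
over to this setting in three ways:

\begin{enumerate}
\item \textit{(Geometry)} Beilinson's $E^{\Beil}$ is built from modules over
the local rings $\OO_{\eta_i}$ \cite{Bei}.
\item \textit{(Topology)} Yekutieli's $E^{\Yek}$ is built from the rings of
integers of $K$ and continuous coefficient fields in them \cite{Yek15}.
\item \textit{(Categories)} $E^{\Tate}$ consists of the endomorphisms of the
ad\`eles as an iterated ind-pro object \cite{BGWideals}.
\end{enumerate}

Yekutieli conjectured that the first two agree
\cite[Conjecture 0.12]{Yek15}. The answer is the main theorem of \cite{BGW}.

\begin{theorem}[Braunling, Groechenig, Wolfson]\label{thm_intro}
On each field factor of $\OO_{X\triangle}$ there are canonical isomorphisms of
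cubical algebras
\[
E^{\Beil}\cong E^{\Tate}\cong E^{\Yek}.
\]
\end{theorem}

The full statement, including the comparison of lattices, is Theorem
\ref{thm_main}. Our purpose is to give a simpler proof of it.

The proof in \cite{BGW}, the only earlier one known to us, rests on a structure
theorem. One normalizes the completed local rings along the flag, assembles the
resulting rings of integers into a tower, and uses Cohen's theorem at each
stage. The goal is an \emph{isomorphism} of $K$ with a Laurent series field
which respects the ring, the topology and the ind-pro structure all at once.

We observe that a \emph{finite homomorphism} is enough, and that one is
available for free. Pick any $t_i\in\OO_{\eta_i}$ vanishing at $\eta_i$ but not
at $\eta_{i-1}$. Substitution into power series gives a map
\[
F:=k((t_n))\cdots((t_1))\longrightarrow\OO_{X\triangle}.
\]
Finite-dimensional $F$-vector spaces have their own lattices, hence their own
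operators. Beilinson's lattices are lattices of this kind by Nakayama's lemma.
So are Yekutieli's, and his coefficient fields differ from ours by a binomial
expansion. Since operators can be detected on any cofinal family of lattices,
the theorem follows. The $t_i$ need not be uniformizers and $K/F$ need not be
separable, so the singularities of the flag never have to be examined.

No result of \cite{BGW} is used. Two further inputs of the original proof come
out of the argument as well: the isomorphism $E^{\Tate}\cong E^{\Beil}$ of
\cite[Theorem 5]{BGWideals}, and Yekutieli's theorem that $E^{\Yek}$ is
independent of the coefficient fields. Apart from classical commutative
algebra, we quote only the foundations on which the three definitions rest.
They are listed in \S\ref{sect_defs}. Among them is the fact, from
\cite{Yek92}, that $K$ is a topological local field; without it $E^{\Yek}(K)$
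would not be defined.

Several ingredients have a history. Coefficient fields up to a finite extension
are Yekutieli's \emph{pseudo coefficient fields}, and comparing two of them by
a Taylor expansion is also his idea \cite{Yek95}. Our Lemma \ref{lem_taylor} is
a version in coordinates of \cite[Theorem 2.8]{Yek15}. Lemma \ref{lem_test} is
close to Osipov's results on dominating filtrations \cite[\S 2.1]{Osi} and to
\cite[\S 4]{Yek15}. Proposition \ref{prop_tate} is the Laurent series case
treated in \cite[\S 3.1]{BGW}, and we borrow the sandwiching and splitting
arguments given there. Finally, the choice of the $t_i$ is a local substitute
for Noether normalization, which has been applied to completions along flags
for other purposes, e.g.\ in \cite{Bad}. What we add is that all three operator
algebras are unchanged by restriction of scalars to $F$.

\section{The three operator algebras}\label{sect_defs}

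The field $k$ is arbitrary, except that it is assumed perfect whenever
topological local fields occur.

\subsection{The common recursion}

Beilinson's and Yekutieli's definitions follow one pattern. A space of depth
$0$ is a finite-dimensional $k$-vector space. A space of depth $n\geq1$ comes
with certain subspaces, called lattices, and each quotient of nested lattices
is a space of depth $n-1$. A \emph{window} for a $k$-linear map $f:V\to W$ is a
quadruple of lattices
\[
w=(L'\subseteq L;\,N'\subseteq N)\qquad\text{with}\qquad
f(L)\subseteq N,\quad f(L')\subseteq N'.
\]
It induces a map $f_w:L/L'\to N/N'$.

\begin{definition}\label{def_op}
In depth $0$, every $k$-linear map is an \emph{operator}. In depth $n\geq1$, a
$k$-linear map $f:V\to W$ is an \emph{operator} if
\begin{enumerate}
\item[(a)] every pair of lattices $L\subseteq V$, $N'\subseteq W$ extends to a
window $(L'\subseteq L;N'\subseteq N)$;
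\item[(b)] $f_w$ is an operator for every window $w$.
\end{enumerate}
An operator lies in $I_1^+$ if its image is contained in a lattice, and in
$I_1^-$ if it kills a lattice. For $2\leq i\leq n$, it lies in $I_i^\pm$ if
$f_w\in I_{i-1}^\pm$ for every window $w$.
\end{definition}

The \emph{cubical algebra} of $V$ is its algebra of operators together with the
ideals $I_i^\pm$. Isomorphisms of cubical algebras are required to match the
ideals.

\subsection{Yekutieli's approach}

A \emph{semi-topological} (ST) $k$-algebra has a $k$-linear topology in which
multiplication by each fixed element is continuous. If $C$ is one, give
$C[[t]]$ the product topology and $C((t))=\colim_r t^{-r}C[[t]]$ the linear
colimit topology. Starting from a discrete field, this topologizes multiple
Laurent series.

An $n$-dimensional \emph{topological local field} (TLF) is an $n$-local field
and ST $k$-algebra $K$ which admits a \emph{parametrization}, that is, an
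isomorphism of both structures with some $k'((s_n))\cdots((s_1))$, where $k'/k$
is finite \cite[\S 3]{Yek15}. Write $\OO_i$ for its rings of integers, $k_i$
for their residue fields, and $\mm$ for the maximal ideal of $\OO_1$. They
carry the subspace and quotient topologies. A parametrization shows that the
ideals $\mm^r$ are closed and that $k_1$ is an $(n-1)$-dimensional TLF. It also
provides an example of a \emph{system of liftings}
$\sigma=(\sigma_1,\ldots,\sigma_n)$, meaning continuous $k$-algebra sections
$\sigma_i:k_i\to\OO_i$ of the residue maps.

A \emph{Yekutieli lattice} in a finite-dimensional $K$-vector space $V$ is a
finitely generated $\OO_1$-submodule spanning $V$. Quotients of such lattices
are regarded as $k_1$-vector spaces through $\sigma_1$, and one continues with
$\sigma'=(\sigma_2,\ldots,\sigma_n)$. Definition \ref{def_op} then yields
$E^{\Yek}_\sigma(V,W)$, and $E^{\Yek}(K):=E^{\Yek}_\sigma(K,K)$.

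\subsection{Beilinson's approach}\label{subsect_beil}

To allow induction, let $X$ be any scheme of finite type over $k$, and let
$\triangle=(\eta_0>\cdots>\eta_n)$ be any flag such that $\eta_n$ is closed and
each $\eta_{i+1}$ has codimension one in $\overline{\{\eta_i\}}$. Put
$\triangle_i=(\eta_i>\cdots>\eta_n)$ and $\triangle'=\triangle_1$. For an
$\OO_{\eta_i}$-module $M$, write $M_{\triangle_i}$ for its ad\`eles along
$\triangle_i$, and put $A_i:=(\OO_{\eta_i})_{\triangle_i}$, so that
$A_0=\OO_{X\triangle}$. We use the following facts; for the first three see
\cite{Hub} and \cite[\S\S 3.1--3.2]{Yek92}.

\begin{enumerate}
\item[(A1)] The functor $M\mapsto M_{\triangle_i}$ is exact and preserves
filtered unions. For finitely generated $M$ we have
$M_{\triangle_i}=\lim_r(M/\mm_{\eta_i}^rM)_{\triangle_i}$. For $M$ of finite
length, $M_{\triangle_i}$ equals $M_{\triangle_{i+1}}$ if $i<n$, and $M$ if
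$i=n$.
\item[(A2)] $A_i$ is a commutative $\OO_{\eta_i}$-algebra acting naturally on
$M_{\triangle_i}$. The map $\OO_{\eta_{i+1}}\to\OO_{\eta_i}$ extends to a ring
map $A_{i+1}\to A_i$ compatible with these actions.
\item[(A3)] $A_i=\lim_r(\OO_{\eta_i}/\mm_{\eta_i}^r)_{\triangle_i}$ is a limit
of ST $k$-algebras, and $A_{i+1}\to A_i$ is continuous.
\item[(A4)] If $k$ is perfect and $\OO_{\eta_0}$ is a field, the ST algebra
$A_0$ is a finite product of $n$-dimensional TLFs
\cite[Prop.\ 3.3.6]{Yek92}.
\end{enumerate}

Let $M$ be an $\OO_{\eta_0}$-module of finite length. A \emph{Beilinson
lattice} is a finitely generated $\OO_{\eta_1}$-submodule $L$ with
$\OO_{\eta_0}L=M$. Quotients of these have finite length over $\OO_{\eta_1}$,
and (A1) gives
\[
L_{\triangle'}\subseteq M_\triangle,\qquad
L_{\triangle'}/L'_{\triangle'}=(L/L')_{\triangle'}.
\]
If $M\neq0$ then $M_\triangle\neq0$, by induction, since it has the subquotient
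$(L/\mm_{\eta_1}L)_{\triangle'}$. Applied to $(L+L')/L$ and $\triangle'$, this
shows that $L'_{\triangle'}\subseteq L_{\triangle'}$ only if $L'\subseteq L$.
So we may identify Beilinson lattices with the subspaces $L_{\triangle'}$.
Definition \ref{def_op} then yields
$\Hom_\triangle(M_1,M_2)\subseteq\Hom_k(M_{1\triangle},M_{2\triangle})$. When
$\eta_0$ is a generic point of $X$, one sets
$E^{\Beil}_\triangle:=\Hom_\triangle(\OO_{\eta_0},\OO_{\eta_0})$.

\subsection{The ind-pro approach}

Let $\Tcat{0}$ be the category of finite-dimensional $k$-vector spaces, and put
$\mathcal{C}=\Tcat{(n-1)}$. A \emph{Tate lattice} in a countable admissible
Ind-Pro-object $Y$ over $\mathcal{C}$ is an admissible subobject $\Lambda$ such
that $\Lambda$ is a Pro-object and $Y/\Lambda$ an Ind-object over
$\mathcal{C}$. Objects possessing a lattice are \emph{elementary}, and
$\Tcat{n}$ is the idempotent completion of their category. The ideals $I_i^\pm$
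are defined by the last two sentences of Definition \ref{def_op}, using Tate
lattices; a morphism between direct summands is tested after extension by zero.
We use three general facts.

\begin{enumerate}
\item[(T1)] An inclusion of Tate lattices is an admissible monic with quotient
in $\mathcal{C}$ \cite[Prop.\ 6.6, Lemma 6.9]{BGWtate}.
\item[(T2)] Exact sequences in $\Tcat{n}$ split, as split exactness is
inherited by countable Tate objects \cite[\S 5, \S 7]{BGWtate}.
\item[(T3)] The $I_i^\pm$ are two-sided ideals of the category $\Tcat{n}$
\cite{BGWideals}.
\end{enumerate}

Put $E^{\Tate}(Y):=\End(Y)$. We write $\Colim$ and $\Lim$ for formal Ind- and
Pro-objects. Carrying out these limits defines the \emph{evaluation} functor
from $\Tcat{n}$ to $k$-vector spaces. Beilinson and Yekutieli lattices,
respectively, define $n$-Tate objects by the recursions
\begin{equation}\label{eq_presentations}
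M^{\ad}:=\Colim_L\Lim_{L'}\,(L/L')^{\ad},\qquad
\sharp_\sigma V:=\Colim_L\Lim_{L'}\,\sharp_{\sigma'}(L/L'),
\end{equation}
starting from the underlying vector space in depth $0$. They evaluate to
$M_\triangle$ and $V$. The $n$-Tate structure of $\OO_{X\triangle}$ is by
definition $(\OO_{\eta_0})^{\ad}$.

\section{Vector spaces over Laurent series}\label{sect_laurent}

Put $F_n:=k$ and $F_{i-1}:=F_i((t_i))$, and abbreviate $F:=F_0$ and
$R:=F_1[[t_1]]$. In this section $U,V,W$ are finite-dimensional $F$-vector
spaces. An \emph{$F$-lattice} is a finitely generated $R$-submodule which
spans. Finite sums and intersections of $F$-lattices are $F$-lattices. If $L$
is one, any other lies between $t_1^rL$ and $t_1^{-r}L$ for large $r$. Lattice
quotients are finite-dimensional over $F_1\subset R$, so Definition
\ref{def_op} applies. We denote the resulting operators by $E(V,W)$, and use
the same letter over each $F_i$.

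\subsection{Testing on fewer lattices}

Call a set of windows for $f:V\to W$ \emph{exhaustive} if, for all lattices
$L_0\subseteq V$ and $N_0'\subseteq W$, it has a member with $L\supseteq L_0$
and $N'\subseteq N_0'$.

\begin{lemma}\label{lem_test}
\leavevmode
\begin{enumerate}
\item The operators form a $k$-linear category containing all $F$-linear maps,
and the $I_i^\pm$ are two-sided ideals in it.
\item Let $n\geq1$ and let $f:V\to W$ be $k$-linear. If $f_w$ is an operator
for all $w$ in an exhaustive set, then $f$ is an operator. If these $f_w$ lie
in $I_{i-1}^\pm$, where $i\geq2$, then $f\in I_i^\pm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Assume (1) over $F_1$.

(2) Given $L_0$ and $N_0'$, choose $w=(L'\subseteq L;N'\subseteq N)$ in the set
with $L\supseteq L_0$ and $N'\subseteq N'_0$. Then
$(L_0\cap L'\subseteq L_0;\,N_0'\subseteq N_0'+N)$ is a window, which proves
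(a). Now let $v=(L_0'\subseteq L_0;N_0'\subseteq N_0)$ be any window extending
$L_0,N_0'$. Choose an $F_1$-linear section $s$ of $L_0\to L_0/L_0'$ and an
$F_1$-linear retraction $\rho$ of $N_0/N_0'\hookrightarrow W/N_0'$. Then $f_v$
is the composite
\[
L_0/L_0'\xrightarrow{\,s\,}L_0\longrightarrow L/L'
\xrightarrow{\,f_w\,}N/N'\longrightarrow W/N_0'\xrightarrow{\,\rho\,}N_0/N_0'.
\]
So $f_v$ arises from $f_w$ by composing on both sides with $F_1$-linear maps
between finite-dimensional spaces, and (1) over $F_1$ applies.

(1) An $F$-linear map satisfies (a) and induces $F_1$-linear maps on windows,
so it is an operator. Two operators $V\to W$ have an exhaustive set of common
windows (shrink $L'$ and enlarge $N$), so (2) takes care of linear
combinations. Let $f:U\to V$ and $g:V\to W$ be operators, and let
$L\subseteq U$, $P'\subseteq W$ be lattices. By (a) we can choose, in this
order, a lattice $N\supseteq f(L)$, a window $v=(N'\subseteq N;P'\subseteq P)$
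for $g$, and a window $u=(L'\subseteq L;N'\subseteq N)$ for $f$. On
$(L'\subseteq L;P'\subseteq P)$ the map $gf$ induces $g_vf_u$. By (2), $gf$ is
an operator. The same arguments show that $I_i^\pm$ is an ideal for $i\geq2$.
For $I_1^\pm$ this is immediate from (a).
\end{proof}

\begin{corollary}\label{cor_cofinal}
Let $n\geq1$. In each of $V$ and $W$, fix a non-empty family of $F$-lattices
which is stable under $t_1^{\pm1}$. If only these lattices are admitted in the
first step of Definition \ref{def_op}, one obtains the same operators and the
same ideals.
\end{corollary}

\begin{proof}
Every $F$-lattice lies between two admitted ones. Condition (a) says that each
lattice of $V$ maps into a lattice, and that each lattice of $W$ contains the
image of a lattice. So (a) is unaffected, as are the conditions for $I_1^\pm$.
Given (a), the admitted windows are exhaustive, and Lemma \ref{lem_test}(2)
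applies.
\end{proof}

\subsection{Moving the scalars}

\begin{lemma}\label{lem_taylor}
Let $B$ be a commutative ST $k$-algebra and $\mathfrak{a}$ an ideal such that
$\mathfrak{a}^r$ is closed. Let $\alpha,\beta:F\to B$ be continuous $k$-algebra
maps which agree modulo $\mathfrak{a}$. Let $Q$ be a
$B/\mathfrak{a}^r$-module whose restrictions $Q_\alpha$, $Q_\beta$ to $F$ are
finite-dimensional. Then the identity map $Q_\beta\to Q_\alpha$ and its inverse
are operators.
\end{lemma}

\begin{proof}
For any function $c:\mathbf{Z}^n\to k$, the diagonal map
$\sum a_mt^m\mapsto\sum c(m)a_mt^m$ is a continuous operator on $F$. Indeed, it
preserves the lattices $t_1^aR$ and acts on $t_1^aR/t_1^bR$ as a direct sum of
diagonal maps of $F_1$. The claim thus follows by induction from Lemma
\ref{lem_test} and the definition of the topology. For $j\in\mathbf{N}^n$, let
$D_j$ be the diagonal map with $c(m)=\prod_i\binom{m_i}{j_i}$.

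Write $\beta(t_i)=\alpha(t_i)(1+\varepsilon_i)$ with
$\varepsilon_i\in\mathfrak{a}$. We claim that
\begin{equation}\label{eq_taylor}
\beta(x)\equiv\sum_{|j|<r}\alpha(D_jx)\,\varepsilon^j\pmod{\mathfrak{a}^r}
\qquad\text{for all }x\in F.
\end{equation}
For $x=t^m$ this is the binomial theorem. Laurent polynomials are dense in $F$,
by induction, because every series is the limit of its truncations in $t_1$.
Both sides are continuous and $\mathfrak{a}^r$ is closed, so \eqref{eq_taylor}
follows.

Hence for each $q\in Q$ the map
\[
F\longrightarrow Q_\alpha,\qquad
x\longmapsto\beta(x)q=\sum_{|j|<r}\alpha(D_jx)\,\varepsilon^jq
\]
is a finite sum of maps $D_j$ followed by $F$-linear maps, and so is an
operator. Letting $q$ run through a basis of $Q_\beta$, we see that
$Q_\beta\to Q_\alpha$ is an operator. For the inverse, exchange $\alpha$ and
$\beta$.
\end{proof}

\subsection{Comparison with Tate objects}

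Define $TV:=V$ for $n=0$, and otherwise
\[
TV:=\Colim_L TL,\qquad TL:=\Lim_{L'}T(L/L'),
\]
where $L'\subseteq L$ run through the $F$-lattices. The transition maps come
from $F_1$-linear injections and surjections, which split, and the countable
chain $(t_1^aL)_a$ is cofinal in both directions. Thus $TV$ is an elementary
$n$-Tate object in which each $TL$ is a Tate lattice. Since
$L=\lim_{L'}L/L'$, it evaluates to $V$.

\begin{proposition}\label{prop_tate}
\leavevmode
\begin{enumerate}
\item Every Tate lattice of $TV$ lies between two lattices of the form $TL$.
\item Evaluation is a bijection $\Hom(TV,TW)\to E(V,W)$ which matches the
ideals $I_i^\pm$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A Tate lattice $\Lambda$ is a Pro-object, so $\Lambda\to TV$ factors
through some $TL$. As $TV/\Lambda$ is an Ind-object, $TL\to TV/\Lambda$ factors
through an object of $\Tcat{(n-1)}$, hence through some $T(L/L')$. Then
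$TL'\subseteq\Lambda\subseteq TL$.

(2) We use induction, the case $n=0$ being trivial. By the definition of
morphisms of Ind- and Pro-objects and the induction hypothesis,
\[
\Hom(TV,TW)=\lim_L\,\colim_N\,\lim_{N'}\,\colim_{L'}\,E(L/L',N/N').
\]
Read this from the inside out, using $N=\lim N/N'$, $W=\bigcup N$ and
$V=\bigcup L$. The four stages embed into $\Hom_k(L,N/N')$, $\Hom_k(L,N)$,
$\Hom_k(L,W)$ and $\Hom_k(V,W)$. The final image consists of those $f$ with the
following property: for each $L$ there is an $N$ such that each $N'\subseteq N$
belongs to a window $w=(L'\subseteq L;N'\subseteq N)$ with $f_w$ an operator.
Operators have this property, and the converse is Lemma \ref{lem_test}(2).

The same computation, with $N$ or $L$ held fixed, shows that $f$ factors
through $TN$ iff $f(V)\subseteq N$, and that $f$ kills $TL$ iff $f(L)=0$.
Together with (1), this settles $I_1^\pm$.

Let $i\geq2$. Windows of $F$-lattices give windows of Tate lattices, so by
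induction the Tate ideal is contained in $I_i^\pm(V,W)$. Conversely, let
$f\in I_i^\pm(V,W)$ and let
$v=(\Lambda'\subseteq\Lambda;\Gamma'\subseteq\Gamma)$ be a window of Tate
lattices. By (1), choose $TL\supseteq\Lambda$ and $TN'\subseteq\Gamma'$, and
then a window $w=(L'\subseteq L;N'\subseteq N)$ with $TL'\subseteq\Lambda'$ and
$TN\supseteq\Gamma$. Now $f_v$ is the composite
\[
\Lambda/\Lambda'\longrightarrow\Lambda/TL'\longrightarrow T(L/L')
\xrightarrow{\,f_w\,}T(N/N')\longrightarrow TN/\Gamma'
\longrightarrow\Gamma/\Gamma',
\]
where the outer arrows are splittings provided by (T1) and (T2). By induction
$f_w$ lies in the Tate ideal $I_{i-1}^\pm$, and by (T3) so does $f_v$.
\end{proof}

\section{Restriction of scalars for topological local fields}

\begin{proposition}\label{prop_yek}
Let $K$ be an $n$-dimensional TLF with a system of liftings $\sigma$, and let
$\iota:F\to K$ be a continuous $k$-algebra map of finite degree. Let $V,W$ be
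finite-dimensional $K$-vector spaces, viewed over $F$ through $\iota$.
\begin{enumerate}
\item For $n\geq1$, the Yekutieli lattices of $V$ form a non-empty family of
$F$-lattices stable under $t_1^{\pm1}$.
\item $E^{\Yek}_\sigma(V,W)=E(V,W)$, with the same ideals.
\item The identity of $V$ lifts to an isomorphism $\sharp_\sigma V\cong TV$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction, the case $n=0$ being trivial.

(1) The integral closure of $R$ in $K$ is a complete discrete valuation ring,
finite over $R$; this needs no separability
\cite[Ch.\ II, \S 2, Prop.\ 3]{Ser}. By F.~K.~Schmidt's theorem \cite{Sch}, a
field is complete for at most one discrete valuation, up to equivalence. So
this ring is $\OO_1$, and (1) follows.

(2) Let $\pi:\OO_1\to k_1$ be the residue map, and consider the continuous maps
\[
\alpha:=\iota|_{F_1},\qquad\beta:=\sigma_1\pi\alpha
\]
from $F_1$ to $\OO_1$. They agree modulo $\mm$, and $\pi\alpha:F_1\to k_1$ is
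continuous of finite degree. Let $Q$, $Q'$ be quotients of Yekutieli lattices.
Then
\[
E^{\Yek}_{\sigma'}(Q,Q')=E(Q_\beta,Q'_\beta)=E(Q_\alpha,Q'_\alpha),
\]
with the same ideals. The first equality is the induction hypothesis for
$\pi\alpha$. The second follows from Lemmas \ref{lem_taylor} and
\ref{lem_test}(1) over $F_1$. Since $\alpha$ gives the $F_1$-structure used for
quotients of $F$-lattices, Corollary \ref{cor_cofinal} proves (2).

(3) Likewise $\sharp_{\sigma'}Q\cong T(Q_\beta)\cong T(Q_\alpha)$, by
induction, Lemma \ref{lem_taylor} and Proposition \ref{prop_tate}(2). These
isomorphisms evaluate to identities. They therefore commute with the transition
maps in \eqref{eq_presentations}, because evaluation is faithful on these
objects by Proposition \ref{prop_tate}(2). By (1), the Yekutieli lattices are
cofinal in both directions among the $F$-lattices, so the two diagrams define
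isomorphic Ind-Pro-objects.
\end{proof}

\begin{remark}\label{rem_indep}
Every TLF admits such an $\iota$: restrict a parametrization to the series with
coefficients in $k$. As $E(V,W)$ makes no reference to $\sigma$, we recover
Yekutieli's theorem \cite{Yek15} that $E_\sigma^{\Yek}$ and its ideals are
independent of $\sigma$.
\end{remark}

\section{Restriction of scalars for the ad\`eles}

\subsection{The ad\`eles as a vector space}

Let $X$ and $\triangle$ be as in \S\ref{subsect_beil}. For $1\leq i\leq n$
choose $t_i\in\mm_{\eta_i}$ outside the prime ideal of $\eta_{i-1}$, so that
$t_i$ is a unit in $\OO_{\eta_{i-1}}$.

We construct continuous $k$-algebra maps $\iota_i:F_i\to A_i$, beginning with
the structure map $\iota_n:k\to A_n$. Given $\iota_i$, define
\[
F_i[[t_i]]\longrightarrow A_i,\qquad
\sum_j x_jt_i^j\longmapsto\sum_j\iota_i(x_j)t_i^j.
\]
In $(\OO_{\eta_i}/\mm_{\eta_i}^r)_{\triangle_i}$ only the terms with $j<r$
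survive, so by (A3) this is a well-defined continuous ring map. Compose it with
$A_i\to A_{i-1}$. There $t_i$ is invertible, so the composite extends to
$\iota_{i-1}:F_i((t_i))\to A_{i-1}$. The extension is continuous on each
$t_i^{-r}F_i[[t_i]]$, since $A_{i-1}$ is an ST algebra, and hence continuous.
By (A2), $\iota_0$ makes every $M_\triangle$ an $F$-vector space.

\begin{proposition}\label{prop_beil}
Let $M,M_1,M_2$ be $\OO_{\eta_0}$-modules of finite length.
\begin{enumerate}
\item $M_\triangle$ is finite-dimensional over $F$. For $n\geq1$, its Beilinson
lattices form a non-empty family of $F$-lattices stable under $t_1^{\pm1}$.
\item $\Hom_\triangle(M_1,M_2)=E(M_{1\triangle},M_{2\triangle})$, with the same
ideals.
\item The identity of $M_\triangle$ lifts to an isomorphism
$M^{\ad}\cong T(M_\triangle)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=0$, $M_\triangle=M$ is finite-dimensional over $k$ because $\eta_0$ is
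closed, and the rest is trivial. Assume the proposition for $\triangle'$ and
$t_2,\ldots,t_n$.

(1) Let $\mathfrak{p}\subset\OO_{\eta_1}$ be the prime of $\eta_0$, and choose
$s\geq1$ with $\mathfrak{p}^sM=0$. The local ring
$C=\OO_{\eta_1}/\mathfrak{p}^s$ has exactly two primes, and only the maximal
one contains $t_1$. Hence $C/t_1C$ is Artinian and
$C[t_1^{-1}]=C_{\mathfrak{p}}$. For a Beilinson lattice $L$, this means that
$L/t_1L$ has finite length and that $M$ is the union of the Beilinson lattices
$t_1^{-r}L$. By (A1),
\[
M_\triangle=\bigcup_r t_1^{-r}L_{\triangle'},\qquad
L_{\triangle'}/t_1L_{\triangle'}=(L/t_1L)_{\triangle'},\qquad
\bigcap_r t_1^rL_{\triangle'}=0.
\]
The last equality holds because $t_1^r$ kills
$(L/\mm_{\eta_1}^rL)_{\triangle'}$. The middle space is finite-dimensional over
$F_1$ by induction. A $t_1$-adically separated module over the complete ring
$R$ is finitely generated as soon as it is so modulo $t_1$
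\cite[Theorem 8.4]{Mat}. Thus $L_{\triangle'}$ is a finitely generated
$R$-module spanning $M_\triangle$, which proves (1).

(2) The $F_1$-structure on
$L_{\triangle'}/L'_{\triangle'}=(L/L')_{\triangle'}$ is the one given by
$\iota_1$. By induction, Beilinson's operators and ideals between such
quotients are those of \S\ref{sect_laurent}. Apply Corollary
\ref{cor_cofinal}.

(3) By induction $(L/L')^{\ad}\cong T(L_{\triangle'}/L'_{\triangle'})$, lifting
the identity. As in Proposition \ref{prop_yek}(3), these isomorphisms commute
with the transition maps, and the Beilinson lattices are cofinal in both
directions by (1).
\end{proof}

\begin{example}
Take the flag $(0)>(y^2-x^3)>(x,y)$ in the affine plane, which is studied in
\cite[\S 5]{BGW}. We may choose $t_1=y^2-x^3$ and $t_2=x$. Then
$\OO_{X\triangle}=F\oplus Fy$ with $y^2=t_1+t_2^3$. The function $t_2$ has
valuation $2$ on the normalized cusp, and in characteristic $2$ the extension
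is inseparable. Neither fact affects the argument.
\end{example}

\subsection{Consequences}

\begin{theorem}\label{thm_main}
Let $X$ be a reduced scheme of finite type and pure dimension $n$ over a field
$k$, with a saturated flag $\triangle=(\eta_0>\cdots>\eta_n)$.
\begin{enumerate}
\item Evaluation is an isomorphism of cubical algebras
$E^{\Tate}(\OO_{X\triangle})\overset{\sim}{\longrightarrow}E^{\Beil}_\triangle$.
\item Let $k$ be perfect, and let $K=e\,\OO_{X\triangle}$ be a field factor
with idempotent $e$. Then $e\in E^{\Beil}_\triangle$, so $K$ is a direct
summand of the $n$-Tate object $\OO_{X\triangle}$. There are canonical
isomorphisms of cubical algebras
\[
eE^{\Beil}_\triangle e\;\cong\;E^{\Tate}(K)\;\cong\;E^{\Yek}(K).
\]
More precisely, all three act faithfully on $K$, with the same image and the
same ideals in $\End_k(K)$.
\item In the situation of (2), consider the presentations
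\[
K=\colim_{L_1}\lim_{L_1'}\cdots\colim_{L_n}\lim_{L_n'}\frac{L_n}{L_n'}
\qquad\text{and}\qquad
K=e\,\colim_{N_1}\lim_{N_1'}\cdots\colim_{N_n}\lim_{N_n'}\frac{N_n}{N_n'}
\]
by Yekutieli lattices (for any $\sigma$) and by Beilinson lattices. The
identity of $K$ lifts to a unique isomorphism between the $n$-Tate objects they
define. On each level of either presentation, the lattices which occur are Tate
lattices, and every Tate lattice lies between two of them. Thus Beilinson,
Yekutieli and Tate lattices sandwich one another levelwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Propositions \ref{prop_beil} and \ref{prop_tate},
\[
E^{\Tate}(\OO_{X\triangle})\cong\End(TA_0)\cong E(A_0,A_0)=E^{\Beil}_\triangle,
\]
compatibly with the ideals. The composite is evaluation.

(2) The decomposition $A_0=K\oplus(1-e)A_0$ is $F$-linear. By Lemma
\ref{lem_test}(1), $e$ is an operator, and restriction to $K$ identifies
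$eE(A_0,A_0)e$ with $E(K,K)$ and $eI_i^\pm e$ with $I_i^\pm(K,K)$. The summand
of $TA_0$ cut out by $e$ is $TK$, so evaluation identifies $E^{\Tate}(K)$ with
$E(K,K)$ by Proposition \ref{prop_tate}. Finally, $K$ is a TLF by (A4). The map
$F\to A_0\to K$ is continuous, and has finite degree by Proposition
\ref{prop_beil}(1). So Proposition \ref{prop_yek} gives $E^{\Yek}(K)=E(K,K)$.
The resulting isomorphisms are determined by the actions on $K$, and therefore
do not depend on the $t_i$.

(3) Both objects are identified with $TK$ by Propositions \ref{prop_yek}(3) and
\ref{prop_beil}(3). Uniqueness follows from Proposition \ref{prop_tate}(2). On
level $i+1$, the lattices live in a finite-dimensional $k_i$-vector space
(where $k_0=K$), respectively in an $\OO_{\eta_i}$-module of finite length.
Apply the same two propositions to $k_i$ and to $\triangle_i$. They identify
the corresponding $(n-i)$-Tate object with $TQ$ for an $F_i$-vector space $Q$,
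and its lattices with a family of $F_i$-lattices cofinal in both directions.
Proposition \ref{prop_tate}(1) finishes the proof.
\end{proof}

\begin{dangerousbend}
On the first level, the lattices $L_1$ and $eN_{1\triangle'}$ are all
$F$-lattices in $K$, and sandwiching is a matter of inclusions. On deeper
levels the two presentations may involve different subquotients. These are
compared along the maps which $K\rightleftarrows\OO_{X\triangle}$ induce on
iterated windows. By (3), such maps are morphisms of Tate objects. Hence each
lattice of one kind maps into a lattice of the other kind, and each contains
the image of a lattice of the other kind.
\end{dangerousbend}

The simultaneous coordinates from which \cite{BGW} derives the comparison can
now be deduced from it, and any parametrization supplies them.

\begin{corollary}
In the situation of Theorem \ref{thm_main}(2), every parametrization
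$k'((s_n))\cdots((s_1))\overset{\sim}{\to}K$ of the TLF $K$ is also an
isomorphism of $n$-Tate objects, for the standard structure on the left and the
ad\`elic structure on the right.
\end{corollary}

\begin{proof}
The standard structure is $\sharp_\sigma$ for the standard liftings. Transport
these liftings to $K$ and apply Theorem \ref{thm_main}(3).
\end{proof}

\end{document}
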